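\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Tchakaloff's bound in truncated moment problems]{Tchakaloff's bound in truncated moment problems of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A truncated moment sequence of degree $m$ with a representing measure on $K\subseteq\R^n$ has one with at most $H_K(m)$ atoms, where $H_K(m)$ is the dimension of the space of polynomial functions of degree at most $m$ on $K$. About half as many atoms suffice on the line, and about three quarters in the plane. It has been open whether a proportional saving is possible in higher dimensions. In dimension $k$, the lower bound of di Dio and Kummer is the fraction $1-k/2^k$.

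We show that there is no such saving. On every semialgebraic set $K$ of dimension $k\ge3$, some sequences need $H_K(m)-O(m^{k-1})$ atoms. On $\R^n$, $n\ge3$, there is a single measure with smooth density whose positive cubature formulas of degree $m$ need $(1-o(1))\binom{m+n}{n}$ nodes. The proof starts from a finite variety with no column relation and glues many copies of it.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subseteq\R^n$ be a Borel set, and let real numbers $\beta_\gamma$ be prescribed for $\gamma\in\Z_+^n$, $|\gamma|\le m$. The \emph{truncated $K$-moment problem} asks for a positive Borel measure $\mu$ on $K$ with $\int x^\gamma\,d\mu=\beta_\gamma$, called a \emph{representing measure}. When $\mu$ is known in advance, a finitely atomic representing measure for its moments is a \emph{positive cubature formula} of degree $m$.

We write $N_m(\mu)$ for the least number of atoms in such a formula. The maximum of $N_m(\mu)$ over all $\mu$ on $K$ is the \emph{Carath\'eodory number} $C_K(m)$. It is nondecreasing in $m$. Let $\mathcal P_m$ be the space of real polynomials of degree at most $m$. Tchakaloff's theorem \cite{Tch}, in the general form of Richter \cite{Ric} (see also \cite{BaTe}), states that
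\begin{equation}\label{tch}
C_K(m)\le H_K(m):=\dim\mathcal P_m|_K .
\end{equation}
If $K$ is semialgebraic of dimension $k$, then $H_K$ agrees for large $m$ with a polynomial of degree $k$.

An atom carries $k+1$ parameters, so one may hope to improve (\ref{tch}) by a constant factor. The following results are known.

\noindent(i) For $K=\R$, Gaussian quadrature uses $d$ atoms in degree $2d-1$, which is half of $H_K$.

\noindent(ii) On a plane curve of degree $e$, $de$ atoms suffice in degree $2d-1$ (Riener and Schweighofer \cite{RiSc}).

\noindent(iii) For $K=\R^2$, $\frac32d(d-1)+1$ atoms suffice in degree $2d-1$ \cite{RiSc}. Asymptotically this is three quarters of $H_K$.

\noindent(iv) Let $K$ be an algebraic set of dimension $k>0$ whose projective closure is irreducible and nonsingular in codimension one. Di Dio and Kummer \cite{DiKu} proved that, for large $d$,
\begin{equation}\label{dk}
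C_K(2d)\ge H_K(2d)-kH_K(d)+\binom k2 .
\end{equation}

The bound (\ref{dk}) gives $\liminf C_K(m)/H_K(m)\ge1-k/2^k$. This approaches $1$ as the dimension grows, but it leaves a gap in each fixed dimension. For $\R^3$ the gap runs from $5/8$ to $1$. Riener and Schweighofer raised the prospect of results like (iii) in higher dimensions and obtained partial ones. We close the gap in every dimension $k\ge3$.

\subsection{Moment Matrices}

For a finite set $A\subset\Z_+^k$ and a measure $\mu$ on $\R^k$, the \emph{moment matrix} is
\[
M_A(\mu):=\Big(\int u^{b+b'}\,d\mu\Big)_{b,b'\in A}.
\]
For $A=\{b:|b|\le d\}$ it records the moments of degree at most $2d$. A linear dependence among its columns, or \emph{column relation}, is a polynomial with exponents in $A$ that vanishes on the support of $\mu$. A representing measure with $N$ atoms writes $M_A(\mu)$ as a sum of $N$ matrices $yy^T$, where each $y$ is a multiple of a vector $(u^b)_{b\in A}$. All measures in this paper are positive.

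\subsection{Finite Varieties and Hidden Relations}

When the data confine every representing measure to a finite set $\mathcal V$, the moment problem becomes linear algebra on the polynomials that vanish on $\mathcal V$. This underlies the solution of the extremal problem by Curto, Fialkow and M\"oller \cite{CFM}. Curto and Yoo \cite{CuYo} carried it out for a cubic column relation with seven zeros. A generalized Vandermonde determinant at those points reveals one further relation, which they call \emph{hidden}. A dimension count then accounts for all polynomials of degree six that vanish on $\mathcal V$.

Our argument resembles these two steps but has the opposite purpose. If $\mathcal V$ is the finite zero set of a nonnegative $f\in\mathcal P_m$, then some measure on $\mathcal V$ needs
\[
H_K(m)-\dim\{p\in\mathcal P_m|_K:\ p|_{\mathcal V}=0\}
\]
atoms (cf.\ \cite{DiSc}). We therefore want varieties with as few relations as possible. In (\ref{dk}), $f$ is a sum of squares of $k$ column relations, and the multiples of these relations cause the loss $k/2^k$.

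From three variables on, there is a small nonnegative polynomial whose zeros have an invertible generalized Vandermonde matrix, so that they satisfy no column relation at all. We glue copies of this zero set in a limit and check by a dimension count that the glued points still impose independent conditions.

\subsection{Statement of the Main Result}

\begin{theorem}\label{main}
Let $K\subseteq\R^n$ be a semialgebraic set of dimension $k\ge3$.

\noindent{\rm(i)} If the Zariski closure of $K$ is irreducible, then $C_K(2d)\ge2^kH_K(d-3k-1)$ for all $d>3k$.

\noindent{\rm(ii)} In all cases $C_K(m)=H_K(m)-O(m^{k-1})$. In particular, $C_K(m)/H_K(m)\to1$.

\noindent{\rm(iii)} If $K=\R^n$, there is a probability measure $\mu$, with $C^\infty$ density and finite moments, such that $N_m(\mu)/\binom{m+n}{n}\to1$ as $m\to\infty$.
\end{theorem}

Together with the known results for the line and the plane, this shows that Tchakaloff's bound is asymptotically sharp on $\R^n$ if and only if $n\ge3$. We do not determine the true order of the difference $H_K(m)-C_K(m)$.

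Several tools in the proof come from other work. The starting polynomial is due to Choi and Lam \cite{ChLa}. Multiplying zeros by polynomial substitutions goes back to \cite{CLR}. The gluing is a form of Viro's patchworking \cite{Vir}, which was applied to plane curves with finitely many real points in \cite{BDIM}. Sets of leading exponents are used as in Okounkov \cite{Oko}. The control of escaping atoms by moments of higher degree is familiar from \cite{CuFi}.

\section{Multilinear Column Relations}

Let $E:=\{0,1\}^k$, identified with $(\Z/2\Z)^k$. A vector $y\in\R^E$ is a \emph{product vector} if $y_e=\zeta_1(e_1)\cdots\zeta_k(e_k)$ for some $\zeta_1,\dots,\zeta_k\in\R^2$. The vectors $(u^e)_{e\in E}$, $u\in\R^k$, are of this form. For a quadratic form $q$ on $\R^E$, a \emph{zero} of $q$ will mean a nonzero product vector at which $q$ vanishes, taken up to a scalar factor.

We begin with the Choi--Lam polynomial
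\[
1+u_1^2u_2^2+u_1^2u_3^2+u_2^2u_3^2-4u_1u_2u_3 .
\]
It is usually regarded as a quartic. We homogenize it in each variable separately.

\begin{lemma}\label{eight}
For $k=3$, the form
\[
q(y):=y_{000}^2+y_{110}^2+y_{101}^2+y_{011}^2-4y_{000}y_{111}
\]
is nonnegative on product vectors. It has exactly $8$ zeros, and they are linearly independent.
\end{lemma}

\begin{proof}
A product vector satisfies $y_{000}y_{110}y_{101}y_{011}=(y_{000}y_{111})^2$. By the arithmetic--geometric mean inequality, the four squares in $q$ add up to at least $4|y_{000}y_{111}|$. Thus $q(y)\ge0$, with equality exactly when the four squares are equal and $y_{000}y_{111}\ge0$.

Suppose the four squares vanish. The support of a nonzero product vector is a face of the cube $E$, and a face without vertices of even weight is a single vertex. This gives the four coordinate vectors indexed by $100$, $010$, $001$ and $111$.

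Otherwise we may take $y=(u^e)_e$ with $|u_1u_2|=|u_1u_3|=|u_2u_3|=1$. Then $u_i=\pm1$ and $u_1u_2u_3=1$, which gives four more zeros. Their entries of even weight are $(1,u_3,u_2,u_1)$, and these four rows are mutually orthogonal. The $8\times8$ matrix of all the zeros is therefore block triangular with invertible diagonal blocks.
\end{proof}

\begin{lemma}\label{seed}
For every $k\ge3$ there is a quadratic form $q$ on $\R^E$, nonnegative on product vectors, with exactly $2^k$ zeros. These zeros form a basis of $\R^E$, and none of their entries is $0$.
\end{lemma}

\begin{proof}
The group $GL_2(\R)^k$ acts linearly on $\R^E$ and preserves product vectors. A generic element moves finitely many given nonzero product vectors to vectors without zero entries. So the last property can be arranged once the others hold.

We argue by induction, starting from Lemma \ref{eight}. Given $q$ for $k$, apply a generic element of $GL_2(\R)$ in the first factor to obtain a form $q'$ that has no zero in common with $q$. On $\R^E\otimes\R^2=\R^E\oplus\R^E$ consider $q\oplus q'$. Its value at $y\otimes(s,t)$ is $s^2q(y)+t^2q'(y)$. Hence it is nonnegative on product vectors. Its zeros are $z\otimes(1,0)$ and $z'\otimes(0,1)$, where $z$ and $z'$ are zeros of $q$ and $q'$. These $2^{k+1}$ vectors form a basis.
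\end{proof}

From now on we fix such a form $q$ and a set $\mathcal Z$ of representatives of its zeros.

\begin{remark}
The basis property says that no nonzero polynomial of degree at most one in each variable vanishes on the zero set, so there is no hidden column relation. Lemma \ref{seed} fails for $k=2$, because a nonnegative biquadratic form on $\R^2\times\R^2$ is a sum of squares \cite{Cal}. For complex product vectors, the condition that the zeros span is known as the spanning property of an entanglement witness; see \cite{Kye} for three factors. We also need the zero set to be finite.
\end{remark}

\subsection{The Glued Variety}

Let $A\subset\Z_+^k$ be finite. For each unit cube $a+E\subseteq A$ and each $z\in\mathcal Z$, define $z^a\in\R^A$ by
\[
(z^a)_b:=\begin{cases}z_{b\bmod2},&b\in a+E,\\0,&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{indep}
The matrices $z^a(z^a)^T$ are linearly independent.
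\end{lemma}

\begin{proof}
Suppose $\sum c_{a,z}z^a(z^a)^T=0$ nontrivially. Among the $a$ for which some $c_{a,z}\ne0$, choose one with $|a|$ minimal. The unit cubes containing the point $a$ are $(a-e)+E$ with $e\in E$. By minimality, only $e=0$ contributes to the column indexed by $a$. That column is
\[
\sum_{z\in\mathcal Z}c_{a,z}\,z_{a\bmod2}\,z^a=0 .
\]
Lemma \ref{seed} now gives $c_{a,z}=0$ for all $z$, a contradiction.
\end{proof}

\begin{proposition}\label{glue}
Let $k\ge3$, and let $A\subset\Z_+^k$ and $B\subset\Z^k$ be finite sets with $B+\{-1,0,1,2\}^k\subseteq A$. There is a finitely atomic measure $\mu$ on $\R^k$ such that every finitely atomic $\nu$ with $M_A(\nu)=M_A(\mu)$ has at least $2^k|B|$ atoms.
\end{proposition}

\begin{proof}
For $\tau>0$ put
\[
v_\tau(u):=\big(\tau^{b_1^2+\dots+b_k^2}\,u^b\big)_{b\in A},\qquad
G_\tau(\nu):=\int v_\tau v_\tau^T\,d\nu .
\]
The matrix $G_\tau(\nu)$ is obtained from $M_A(\nu)$ by rescaling rows and columns. Suppose that all $u_i\ne0$. For $b\in A$ set
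\[
\alpha_i:=\tau^{1+2b_i}u_i,\qquad \alpha_i':=\tau^{1-2b_i}u_i^{-1},
\]
so that $\alpha_i\alpha_i'=\tau^2$. Whenever $b+h\in A$, we have
\begin{equation}\label{ratio}
\frac{v_\tau(u)_{b+h}}{v_\tau(u)_b}=\prod_{i=1}^k\kappa_i(h_i),
\end{equation}
where $\kappa_i(r)=\tau^{r^2-r}\alpha_i^r$ and $\kappa_i(-r)=\tau^{r^2-r}(\alpha_i')^r$ for $r\ge0$.

\emph{Step 1: the measure.} Let $a\in B$ and $z=\zeta_1\otimes\dots\otimes\zeta_k\in\mathcal Z$. In (\ref{ratio}) take $b=a$, and choose $u=u_{a,z,\tau}$ so that $\alpha_i=\zeta_i(a_i+1)/\zeta_i(a_i)$, the arguments being read modulo $2$. As $\tau\to0$, we get $\kappa_i(r)\to0$ for $r\notin\{0,1\}$. Hence there are scalars $\lambda_{a,z,\tau}$ with $\lambda_{a,z,\tau}v_\tau(u_{a,z,\tau})\to z^a$. Let $\mu_\tau$ be the sum, over $a\in B$ and $z\in\mathcal Z$, of the masses $\lambda_{a,z,\tau}^2$ placed at $u_{a,z,\tau}$. Then
\begin{equation}\label{G}
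G_\tau(\mu_\tau)\longrightarrow G:=\sum_{a\in B}\sum_{z\in\mathcal Z}z^a(z^a)^T .
\end{equation}

We claim that $\mu_\tau$ has the required property for all small $\tau$. If not, then along a sequence $\tau\to0$ the matrix $G_\tau(\mu_\tau)$ is a sum of $N:=2^k|B|-1$ terms $yy^T$, each $y$ being a multiple (possibly zero) of some $v_\tau(u)$. The traces are bounded, so these vectors are bounded. Passing to a subsequence, we obtain
\begin{equation}\label{G2}
G=\sum_{l=1}^N y^{(l)}(y^{(l)})^T,
\end{equation}
where each $y^{(l)}$ is a limit of such vectors.

\emph{Step 2: the limit vectors.} Let $y$ be a nonzero vector in (\ref{G2}), and choose $b$ with $y_b\ne0$. Then $G_{bb}>0$, so $b\in B+E$ and $b+\{-1,0,1\}^k\subseteq A$. In particular all $b_i\ge1$. The points $u$ that give rise to $y$ therefore have nonzero coordinates for small $\tau$, and (\ref{ratio}) applies.

Taking for $h$ the coordinate vectors and their negatives, we see that $\alpha_i$ and $\alpha_i'$ have finite limits. At least one of the two limits is $0$, because $\alpha_i\alpha_i'=\tau^2$. Also $\kappa_i(r)\to0$ for $|r|\ge2$. So the limit of $\kappa_i$ is supported in $\{0,1\}$ or in $\{-1,0\}$. Consequently $y$ is supported in a single unit cube contained in $A$, and it is a product vector on that cube.

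\emph{Step 3: the count.} Define $\pi:\R^A\to\R^E$ by $(\pi y)_e:=\sum_{b\equiv e\ (\mathrm{mod}\ 2)}y_b$. On vectors supported in one unit cube, $\pi$ only relabels the entries, and it preserves product vectors. Thus $q(\pi y^{(l)})\ge0$ for all $l$.

The number $q(\pi y)$ is a linear function of $yy^T$. Comparing (\ref{G}) with (\ref{G2}) gives
\[
\sum_l q(\pi y^{(l)})=\sum_{a\in B}\sum_{z\in\mathcal Z}q(z)=0 .
\]
Every term on the left must vanish. Hence each nonzero $y^{(l)}$ is a multiple of some $z^a$ with $z\in\mathcal Z$ and $a+E\subseteq A$. By Lemma \ref{indep}, all $2^k|B|$ matrices in (\ref{G}) then occur in (\ref{G2}). This is impossible, since (\ref{G2}) has only $N$ terms.
\end{proof}

\section{Main Theorem}

We recall the statement and prove it after two lemmas.

\begin{theorem}\label{main2}
Let $K\subseteq\R^n$ be a semialgebraic set of dimension $k\ge3$.

\noindent{\rm(i)} If the Zariski closure of $K$ is irreducible, then $C_K(2d)\ge2^kH_K(d-3k-1)$ for all $d>3k$.

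\noindent{\rm(ii)} In all cases $C_K(m)=H_K(m)-O(m^{k-1})$.

\noindent{\rm(iii)} If $K=\R^n$, there is a probability measure $\mu$, with $C^\infty$ density and finite moments, such that $N_m(\mu)/\binom{m+n}{n}\to1$.
\end{theorem}

The first lemma moves a measure from $\R^k$ to a curved set. Let $X\subseteq\R^n$ coincide near $0$ with a graph $\{(t,\varphi(t))\}$, where $t\in\R^k$, $\varphi$ is real analytic and $\varphi(0)=0$. Fix numbers $w_1,\dots,w_k\ge1$ that are linearly independent over $\mathbb Q$. Among the monomials $t^b$ of a nonzero power series, exactly one has least weight $w\cdot b$. We call this $b$ the \emph{leading exponent}.

Let $\Gamma_r$ be the set of leading exponents of the nonzero series $p(t,\varphi(t))$, $p\in\mathcal P_r$. By Gaussian elimination, $|\Gamma_r|$ is the dimension of this space of series. Multiplication by a monomial in $t$ shows that
\begin{equation}\label{shift}
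\Gamma_r+h\subseteq\Gamma_{r+|h|}\qquad(h\in\Z_+^k).
\end{equation}

\begin{lemma}[Transfer of Measures]\label{transfer}
Let $A:=\Gamma_{d-1}$. Let $\mu$ be a finitely atomic measure on $\R^k$ such that every finitely atomic measure with the same matrix $M_A$ has at least $N$ atoms. Then every neighborhood of $0$ in $X$ carries a finitely atomic measure whose moments of degree at most $2d$ have no representing measure on $X$ with fewer than $N$ atoms.
\end{lemma}

\begin{proof}
Put $x_\varepsilon(u):=(t,\varphi(t))$ with $t_i=\varepsilon^{w_i}u_i$, and let $\mu_\varepsilon$ be the image of $\mu$ under $x_\varepsilon$. For $b\in A$ choose $s_b\in\mathcal P_{d-1}$ whose series is $t^b$ plus terms of larger weight. Set
\[
S_b:=\varepsilon^{-w\cdot b}s_b,\qquad
\rho_\varepsilon(x):=\sum_{i\le k}\varepsilon^{-2w_i}x_i^2+\sum_{i>k}\varepsilon^{-2}x_i^2 .
\]
The series converge near $0$ and the weights form a discrete set. Hence $S_b(x_\varepsilon(u))\to u^b$ as $\varepsilon\to0$, uniformly for bounded $u$. Also $\rho_\varepsilon(x_\varepsilon(u))$ stays bounded, since $\varphi(t)=O(\varepsilon)$.

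Suppose that, along a sequence $\varepsilon\to0$, the moments of $\mu_\varepsilon$ of degree at most $2d$ are represented by masses $c_l\ge0$ at points $x^{(l)}\in X$, $1\le l<N$. The $c_l$ are bounded. Since $\deg(\rho_\varepsilon S_b^2)\le2d$,
\begin{equation}\label{tail}
\sum_l c_l\,\rho_\varepsilon(x^{(l)})S_b(x^{(l)})^2=\int\rho_\varepsilon S_b^2\,d\mu_\varepsilon=O(1).
\end{equation}
After passing to a subsequence, each index $l$ is of one of two kinds.

\noindent(a) $\rho_\varepsilon(x^{(l)})\to\infty$. Then (\ref{tail}) gives $c_lS_b(x^{(l)})^2\to0$ for all $b\in A$.

\noindent(b) $\rho_\varepsilon(x^{(l)})$ is bounded. Then $x^{(l)}\to0$, so $x^{(l)}=x_\varepsilon(u^{(l)})$ with $u^{(l)}$ bounded. We may assume that $u^{(l)}$ and $c_l$ converge.

Now let $\varepsilon\to0$ in the identity $\sum_lc_lS_b(x^{(l)})S_{b'}(x^{(l)})=\int S_bS_{b'}\,d\mu_\varepsilon$. The indices of kind (a) drop out. Those of kind (b) give a measure on $\R^k$ with fewer than $N$ atoms and with moment matrix $M_A(\mu)$, contrary to the hypothesis. So $\mu_\varepsilon$ has the required property for all small $\varepsilon$.
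\end{proof}

For part (iii) we need to know where the atoms lie, and we must allow small errors in the moments. Let $\mathbb N:=\{1,2,\dots\}$.

\begin{lemma}[Location of Atoms]\label{box}
Let $n\ge3$ and $J=(j_1,\dots,j_n)\in\mathbb N^n$. There are $\eta_J>0$ and a probability measure $\sigma_J$, with $C^\infty$ density of compact support in $(1,2)^n$, that have the following property. If a finitely atomic measure $\nu$ on $\R^n$ satisfies
\[
\Big|\int u^\gamma\,d\nu-\int u^\gamma\,d\sigma_J\Big|<\eta_J\qquad(0\le\gamma_i\le2j_i),
\]
then $\nu$ has at least $2^nj_1\cdots j_n$ atoms in $(1,2)^n$.
\end{lemma}

\begin{proof}
Take $q$ from Lemma \ref{seed} with $k=n$, and put $f(u):=q((u^e)_{e\in E})$. Then $f\ge0$, and its zero set $V$ has $2^n$ points. Every function on $V$ is interpolated by a polynomial of degree at most one in each variable.

Let $\psi_j$ be a large multiple of a polynomial of degree $j$ with $j$ simple roots in $(1,2)$. Then each coordinate of each point of $V$ has $j$ distinct preimages under $\psi_j$, all in $(1,2)$. Put $\Psi(u):=(\psi_{j_1}(u_1),\dots,\psi_{j_n}(u_n))$ and $F:=f\circ\Psi$. The zero set $V_J$ of $F$ consists of $2^nj_1\cdots j_n$ points of $(1,2)^n$.

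Let $\mathcal Q$ be the space of polynomials of degree at most $2j_i$ in $u_i$ for each $i$. It contains $F$, and it interpolates every function on $V_J$. Indeed, given $p\in V_J$, take the Lagrange polynomial $L$ of $\Psi(p)$ in $V$. Take also the Lagrange polynomials $L_i$, of degree $j_i-1$, of $p_i$ in its $\psi_{j_i}$-fiber. Then $L(\Psi(u))\prod_iL_i(u_i)$ lies in $\mathcal Q$, equals $1$ at $p$ and vanishes on the rest of $V_J$.

Let $\omega:=\prod_i(1+u_i^2)^{j_i}$. For $g\in\mathcal Q$, the function $g/\omega$ extends continuously to the compact space $(\R\cup\{\infty\})^n$. At a point with an infinite coordinate, $F/\omega$ is the value of $q$ at a nonzero product vector with a zero entry, so it is positive.

Let $\sigma$ be the uniform probability measure on $V_J$. Suppose that measures $\nu_r$ satisfy $\int g\,d\nu_r\to\int g\,d\sigma$ for all $g\in\mathcal Q$. The measures $\omega\nu_r$ have bounded mass. Any weak limit point annihilates $F/\omega$, so it is supported in $V_J$. By interpolation it equals $\omega\sigma$. Hence, for large $r$, $\nu_r$ charges each member of a fixed family of disjoint neighborhoods of the points of $V_J$.

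The conclusion therefore holds for $\sigma$ with some tolerance $2\eta_J>0$. We take for $\sigma_J$ a mollification of $\sigma$ whose relevant moments differ from those of $\sigma$ by less than $\eta_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $X$ be the Zariski closure of $K$ in $\R^n$. Then $\dim X=k$ and $H_X=H_K$. We prove the lower bounds with atoms allowed anywhere on $X$. For the standard facts on dimension used here, see \cite[Sections 2.8 and 3.3]{BCR}.

(i) The nonsingular points of $X$ form an analytic manifold of dimension $k$, and the singular locus has smaller dimension. So $K$ contains a nonempty open subset of this manifold. After a translation and a permutation of the coordinates, both $K$ and $X$ coincide near $0$ with an analytic graph.

Since $X$ is irreducible, a polynomial that vanishes on this graph vanishes on $X$. Thus $|\Gamma_r|=H_K(r)$. Put
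\[
A:=\Gamma_{d-1},\qquad B:=\Gamma_{d-3k-1}+(1,\dots,1).
\]
By (\ref{shift}), $B+\{-1,0,1,2\}^k\subseteq A$. Proposition \ref{glue} and Lemma \ref{transfer} give a measure on $K$, supported arbitrarily near $0$, that needs at least $2^kH_K(d-3k-1)$ atoms in degree $2d$.

(ii) Let $X_1,\dots,X_s$ be the irreducible components of $X$ of dimension $k$. Each $K\cap X_i$ is Zariski dense in $X_i$, so it has dimension $k$. Choose a base point $p_i\in K\cap X_i$ as in (i), lying on no other component. Choose a polynomial $h_i$ with $h_i(p_i)\ne0$ that vanishes on all other components of $X$. Let $D$ be the largest degree of the $h_i$.

Take measures $\mu_i$ from (i), supported so near $p_i$ that $h_i\ne0$ on their supports, and put $\mu:=\sum_ih_i^{-2}\mu_i$. Suppose that $\nu$ is a finitely atomic measure on $X$ with the moments of $\mu$ up to degree $2d+2D$. Then $h_i^2\nu$ is a measure on $X_i$ with the moments of $\mu_i$ up to degree $2d$. The sets $X\cap\{h_i\ne0\}$ are disjoint, so
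\[
C_K(2d+2D)\ge\sum_i2^kH_{X_i}(d-3k-1).
\]
Take $d=\lfloor m/2\rfloor-D$. Each $H_{X_i}$ is eventually a polynomial of degree $k$, so the right side is $\sum_iH_{X_i}(m)-O(m^{k-1})$. On the other hand, $H_K(m)\le\sum_iH_{X_i}(m)+O(m^{k-1})$. With (\ref{tch}), this proves (ii).

(iii) For $j\in\mathbb N$ put
\[
a_j:=j(j+1),\qquad I_j:=\{a_j,\dots,a_j+2j\},\qquad g_j:=a_j+2j+1 .
\]
Then $a_j$ is even, and $g_j$ is the only integer between $I_j$ and $I_{j+1}$. Let $\frac12\ge\theta_0\ge\theta_1\ge\dots>0$ be numbers to be chosen below. Define
\[
R_1=W_1=1,\qquad R_{j+1}:=R_j/\theta_j,\qquad W_{j+1}:=\theta_j^{g_j}W_j .
\]
For $c\in I_j$, the quotient $W_{r+1}R_{r+1}^c/(W_rR_r^c)=\theta_r^{g_r-c}$ is at most $\theta_r$ when $r\ge j$ and at least $1/\theta_r$ when $r<j$. Summing two geometric series, we get
\begin{equation}\label{geom}
\sum_{r\ne j}W_rR_r^c\le4\theta_{j-1}W_jR_j^c\qquad(c\in I_j).
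\end{equation}

For $J\in\mathbb N^n$ write $I_J:=\prod_iI_{j_i}$, $W_J:=\prod_iW_{j_i}$, $a_J:=(a_{j_i})_i$ and $R_J:=(R_{j_i})_i$. Let $\mu_J$ be the image of $W_Ju^{-a_J}\sigma_J$ under the map $x_i=R_{j_i}u_i$, and put $\mu:=\sum_J\mu_J$. The measure $\mu_J$ is supported in the box $U_J:=\prod_i(R_{j_i},2R_{j_i})$. These boxes are disjoint and form a locally finite family, so $\mu$ has a $C^\infty$ density.

For $L\in\mathbb N^n$ we have $\int x^\gamma\,d\mu_L=W_LR_L^\gamma\int u^{\gamma-a_L}\,d\sigma_L$, and the last integral is at most $2^{|\gamma|}$. If $\gamma\in I_J$ and $j:=\min_ij_i$, then (\ref{geom}) yields
\begin{equation}\label{err}
\Big|\frac1{W_JR_J^\gamma}\int x^\gamma\,d\mu-\int u^{\gamma-a_J}\,d\sigma_J\Big|
\le2^{|\gamma|}\big((1+4\theta_{j-1})^n-1\big).
\end{equation}
Since $\mu$ lives on $[1,\infty)^n$, it follows that all its moments are finite.

Call $J$ \emph{balanced} if $\max_ij_i\le(\min_ij_i)^2$. Only finitely many balanced $J$ have a given minimum $j$. We can therefore choose $\theta_0,\theta_1,\dots$ in turn so that the right side of (\ref{err}) is less than $\eta_J$ for every balanced $J$ and every $\gamma\in I_J$.

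Let $\nu$ be a positive cubature formula of degree $m$ for $\mu$. Let $J$ be balanced, with $|\gamma|\le m$ for all $\gamma\in I_J$. Express $\nu$ in the coordinates $u_i=x_i/R_{j_i}$ and multiply it by $W_J^{-1}u^{a_J}$. The result is a positive measure, because the $a_j$ are even. By (\ref{err}) it satisfies the hypothesis of Lemma \ref{box}. Hence $\nu$ has at least $\prod_i(2j_i)$ atoms in $U_J$.

It remains to add these numbers. The sets $\prod_i(I_{j_i}\cup\{g_{j_i}\})$ partition $\{2,3,\dots\}^n$ and have $\prod_i(2j_i+2)$ elements. Fix a small $\epsilon>0$, and consider the $\gamma$ with $|\gamma|\le(1-\epsilon)m$ and all $\gamma_i\ge\epsilon m$. The index $J$ of such a $\gamma$ satisfies $\sqrt{\epsilon m}-2\le j_i\le\sqrt m$. For large $m$, this $J$ is balanced, all exponents in $I_J$ have degree at most $m$, and $2j_i\ge(1-\epsilon)(2j_i+2)$. Counting these $\gamma$, we obtain
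\[
N_m(\mu)\ge(1-\epsilon)^n\big(1-(n+1)\epsilon\big)^n\,\frac{m^n}{n!}\,(1-o(1)).
\]
Since $\epsilon$ is arbitrary and (\ref{tch}) holds, the limit in (iii) follows. Normalizing $\mu$ does not change $N_m(\mu)$.
\end{proof}

\section{Some Examples}

\begin{example}[Three-dimensional space]
On $\R^3$ no transfer is needed. Apply Proposition \ref{glue} with $A=\{b:|b|\le d\}$ and $B=\{a:a_i\ge1,\ |a|\le d-6\}$. For $d\ge9$ this gives
\[
8\binom{d-6}3\le C_{\R^3}(2d)\le\binom{2d+3}3 .
\]
In degree $200$ the two sides are $1{,}072{,}352$ and $1{,}373{,}701$, while the right side of (\ref{dk}) is $843{,}151$. In small degrees the bound of \cite{DiKu} remains the better one.
\end{example}

\begin{example}[Spheres and compact groups]\label{compact}
Theorem \ref{main} applies to the spheres $S^k$ with $k\ge3$, to $SO(3)$, and to the unitary groups $U(s)$ with $s\ge2$. For compact $K$, the moment sequences of probability measures with fewer than $N$ atoms form a compact set. Hence $N_m(\mu)\ge N$ is an open condition on probability measures in the weak topology. On these manifolds, for each $m$, the measure that needs $H_K(m)-O(m^{k-1})$ nodes can thus be taken with a smooth, strictly positive density.
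\end{example}

\begin{example}[Sums of even powers]
Let $K=\{xx^T:x\in\R^s,\ \|x\|=1\}$ with $s\ge4$. Here $k=s-1$ and $H_K(m)=\binom{2m+s-1}{s-1}$. The moments of degree at most $m$ of a measure $\mu$ on $K$ carry the same information as the form $F(\xi)=\int\langle\xi,x\rangle^{2m}\,d\mu$. So $N_m(\mu)$ is the least number of $2m$-th powers of real linear forms with sum $F$, which Reznick \cite{Rez} calls the \emph{width} of $F$. For fixed $s\ge4$, the largest width is therefore $(1-O(1/m))\binom{2m+s-1}{s-1}$.
\end{example}

The measure in Theorem \ref{main}(iii) has unbounded support. On a compact set, a typical measure behaves in the same way along a sequence of degrees.

\begin{corollary}
Let $K$ be a compact semialgebraic set of dimension $k\ge3$. The probability measures $\mu$ on $K$ with
\[
\limsup_{m\to\infty}N_m(\mu)/H_K(m)=1
\]
form a dense $G_\delta$ set in the weak topology.
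\end{corollary}

\begin{proof}
Let $\mathcal U_r$ be the set of probability measures with $N_m(\mu)>(1-1/r)H_K(m)$ for some $m\ge r$. It is open by Example \ref{compact}, and the set in the statement is $\bigcap_r\mathcal U_r$. By Baire's theorem, it suffices to approximate a finitely atomic probability measure $\nu_0$ by elements of $\mathcal U_r$.

Put $h(x):=\prod_y\|x-y\|^2$, where $y$ runs over the atoms of $\nu_0$. In the proof of Theorem \ref{main2}(ii), choose the base points away from these atoms. We obtain measures $\mu_m$ with $N_m(\mu_m)\ge H_K(m)-O(m^{k-1})$ and with $h>0$ on their supports.

Let $\eta>0$. If $\nu$ has the moments of $\nu_0+\eta h^{-1}\mu_m$ up to degree $m+\deg h$, then $h\nu$ has the moments of $\eta\mu_m$ up to degree $m$. Hence
\[
N_{m+\deg h}(\nu_0+\eta h^{-1}\mu_m)\ge N_m(\mu_m).
\]
For a fixed large $m$, the normalization of $\nu_0+\eta h^{-1}\mu_m$ therefore lies in $\mathcal U_r$ for every $\eta>0$. It tends to $\nu_0$ as $\eta\to0$.
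\end{proof}

\end{document}
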